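# Wandering intervals for affine interval exchange maps: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marmi, Moussa and Yoccoz proved that almost every interval exchange map of genus $g\ge 2$ is a factor of an affine interval exchange map with a wandering interval. The logarithms of the slopes may form any vector whose Lyapunov exponent is the second one. We give a short proof of their theorem, based on two elementary convexity lemmas and the Borel–Cantelli lemma.

Mathematics Subject Classification: 37E05 (primary); 37C15, 11J70 (secondary).

**CONTENTS**

0\. Introduction
1\. The continued fraction algorithm
 1.1 Interval exchange maps
 1.2 Rauzy–Veech towers
 1.3 The Zorich cocycle
2\. Tilted Birkhoff sums
 2.1 Parabolas
 2.2 Slices of a simplex
 2.3 Birkhoff sums along blocks
3\. Wandering intervals
 3.1 Statement of the result
 3.2 Reduction to an estimate on Birkhoff sums
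 3.3 Proof of the Proposition in 3.2.1
 3.4 The measure of the wandering intervals
References

## 0. Introduction

An irrational rotation is the simplest model of quasiperiodic motion. By Poincaré's theory, a circle homeomorphism without periodic points can differ topologically from this model only by having wandering intervals. Denjoy's theorem excludes them for $C^2$ diffeomorphisms, and they do not occur for piecewise affine homeomorphisms either [He].

In higher genus the role of rotations is taken by standard interval exchange maps (i.e.m.), which cut an interval into $d$ pieces and rearrange them by translations. If the pieces may also be dilated, the i.e.m. is called affine. The Rauzy–Veech algorithm [Ra], [V] attaches to an i.e.m. a path in a finite graph, which replaces the rotation number. An affine i.e.m. with the same infinite path as a standard one is semi-conjugate to it, so the question of wandering intervals arises again.

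This time they do occur. The first example, which is not uniquely ergodic, is due to Levitt [L]. Camelier and Gutierrez [CG] gave a uniquely ergodic one with a periodic path, and Cobo [Co] related it to the Oseledets filtration. Bressaud, Hubert and Maass [BHM] treated a large family of periodic paths by blowing up an orbit at which Birkhoff sums are extremal. Marmi, Moussa and Yoccoz [MMY] then settled the typical case, and their work is an ingredient of the rigidity theorem of Ghazouani and Ulcigrai [GU].

To state their result, fix combinatorial data of genus $g\ge2$. Let $\theta_1>\theta_2>0$ be the two largest Lyapunov exponents of the Zorich cocycle, and let $\mathbb R^{\mathcal A}\supset E_1\supset E_2$ be the beginning of its Oseledets filtration.

**Theorem** [MMY]. *For almost every standard i.e.m. $T$ with these combinatorial data and every $w\in E_1\setminus E_2$, there is an affine i.e.m. with slopes $e^{w_\alpha}$ which is semi-conjugate to $T$ and has a wandering interval.*

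We know of no earlier proof other than the original one. That proof passes to the natural extension of the algorithm, constructs limit shapes for Birkhoff sums, and follows their maxima under renormalization. It needs the twisting property of the Rauzy monoid, a distortion argument, a case analysis in the Rauzy diagram, and an estimate on the density of Zorich's invariant measure. None of these steps appears below. The theorem of Avila and Viana [AV] is used only for the simplicity of the exponents, which the statement itself presupposes.

Here is the idea. Let $\lambda$ be the length vector, fix a vector $v$, and put $w=v-\tau\mathbf 1$ with $\tau=\langle\lambda,v\rangle$. Once finitely many steps of the algorithm are known, so are the Birkhoff sums of $v$ along the corresponding towers. The only remaining unknown is the number $\tau$, which tilts their graph. For most tilts, any graph lies below a parabola whose vertex is on the graph. By convexity, "most tilts" means "most $\lambda$". It follows that Birkhoff sums decrease polynomially away from *every* maximum. There is then no need to locate a maximum, and compactness supplies one.

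Several ingredients come from elsewhere. The use of $\tau$ as a free parameter in a Borel–Cantelli argument is in [MMY, 3.4.1 and 3.7.4], where it is applied to the slope of a concave majorant of a limit shape. The blow-up of an extremal orbit follows [CG], [BHM] and [MMY]. That a random linear perturbation isolates a maximum is a familiar principle: see the isolation lemma of [MVV], and the quantitative Alexandrov theorem of [KhZ], of which our Lemma in 2.1 is a discrete relative.

Section 1 recalls standard facts on the algorithm. Section 2 contains the parabola estimate. Section 3 proves the theorem. It also recovers the complement [MMY, 3.7.6] that wandering intervals have full measure for every affine i.e.m. with the given path and slopes.

## 1. The continued fraction algorithm

A general reference for this section is [Y]. We use the sup norm on $\mathbb R^{\mathcal A}$ and the associated operator norm, and we write $\mathbf 1=(1,\dots,1)$.

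### 1.1 Interval exchange maps

Fix an alphabet $\mathcal A$ of $d$ letters and an irreducible pair $\pi=(\pi_t,\pi_b)$ of bijections $\mathcal A\to\{1,\dots,d\}$, of genus $g\ge 2$.

Cut an interval $(0,L)$ into open intervals $I^t_\alpha$ placed in the order $\pi_t$, and also into open intervals $I^b_\alpha$ placed in the order $\pi_b$. The corresponding *affine i.e.m.* $T$ sends each $I_\alpha^t$ onto $I^b_\alpha$ by an increasing affine map, called a *branch*. Its *log-slope vector* $w$ is defined by $|I_\alpha^b|=e^{w_\alpha}|I^t_\alpha|$. The cutting points $u^t_1<\dots<u^t_{d-1}$ and $u^b_1<\dots<u^b_{d-1}$ are the *singularities*. A *connection* is a relation $T^m(u^b_j)=u^t_i$ with $m\ge0$. A nonempty open interval is *wandering* if all iterates $T^k$, $k\in\mathbb Z$, are defined on it and its images are pairwise disjoint.

The map is *standard* if $w=0$. We normalize standard maps by $L=1$, so that they are parametrized by their length vector $\lambda$ in the simplex
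$$\Delta=\Big\{\lambda\in(0,\infty)^{\mathcal A}:\ \sum_\alpha\lambda_\alpha=1\Big\}.$$
A standard $T$ extends to a right-continuous bijection $T_+$ of $[0,1)$ and to a left-continuous bijection $T_-$ of $(0,1]$, which exchange half-open intervals. An *itinerary* is the sequence $(\beta_k)_{k\in\mathbb Z}$ of indices of the half-open intervals visited by an orbit of $T_+$ or of $T_-$.

For almost all $\lambda$, the map $T$ has no connection and all orbits of $T_\pm$ are dense [Ke]. Moreover, Lebesgue measure is ergodic for almost all $\lambda$ [Ma], [V].

Let $U=(\beta_k)$ be a word indexed by $0\le k<H$ or by $k\in\mathbb Z$. Its *positions* are the integers $0\le i\le H$ in the first case, and all integers in the second. The *Birkhoff sums* of $w\in\mathbb R^{\mathcal A}$ along $U$ are defined at all positions by
$$S_0w=0,\qquad S_{i+1}w-S_iw=w_{\beta_i}.$$

### 1.2 Rauzy–Veech towers

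When $u^t_{d-1}\ne u^b_{d-1}$, a step of the algorithm replaces an affine i.e.m. by its first return map to $(0,\max(u^t_{d-1},u^b_{d-1}))$. This is again an affine i.e.m. on $\mathcal A$. The step has *top type* if $u^t_{d-1}<u^b_{d-1}$, and *bottom type* otherwise. The successive steps are the arrows of a path in the Rauzy diagram, called the *path* of the map. For a standard map without connection, the path is infinite and changes type infinitely often.

Let $\gamma$ be a finite path starting at $\pi$, and let $T$ be an i.e.m. whose path begins with $\gamma$. The following facts are classical.

**(a)** Let $I^\gamma_\alpha$ be the intervals exchanged by the induced map. The return time $q_\alpha$ of $I^\gamma_\alpha$ depends only on $\gamma$. So does the *tower word* $W_\alpha$, of length $q_\alpha$, which lists the intervals $I^t_\beta$ visited before the return. The *floors* $T^i(I_\alpha^\gamma)$, $0\le i<q_\alpha$, are intervals which partition the domain up to finitely many points. For $T_\pm$ and half-open intervals, the partition is exact.

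**(b)** Let $B_\gamma$ be the matrix whose $(\alpha,\beta)$ entry counts the letters $\beta$ in $W_\alpha$. Adding an arrow to $\gamma$ refines the partition into floors and replaces one tower word by its concatenation with another. It therefore multiplies $B_\gamma$ on the left by an elementary matrix. For some $\gamma$, all entries of $B_\gamma$ are positive.

**(c)** The set $\Delta_\gamma$ of $\lambda\in\Delta$ whose path begins with $\gamma$ is an open simplex of dimension $d-1$. Its vertices $p_\alpha$ are the rows of $B_\gamma$ divided by their sums $q_\alpha$.

### 1.3 The Zorich cocycle

A *Zorich step* is a maximal run of arrows of one type. The matrices of these steps form the (extended) Zorich cocycle. We use the following results [Z1], [Z2], [Fo], [AV].

- The Zorich step, acting on normalized standard i.e.m. of the Rauzy class, has an ergodic invariant probability measure equivalent to Lebesgue measure. The cocycle and its inverse are log-integrable.
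- The nonzero Lyapunov exponents are simple. They are $\pm\theta_1,\dots,\pm\theta_g$, with $\theta_1>\dots>\theta_g>0$.
- The Oseledets filtration begins with $\mathbb R^{\mathcal A}=E_0\supset E_1\supset E_2$, where $\dim E_i=d-i$ and $E_1=\{w:\langle\lambda,w\rangle=0\}$.

Put $\theta'=\theta_3$ if $g\ge3$ and $\theta'=0$ if $g=2$. Thus $0\le\theta'<\theta_2$.

Let $\gamma_n=\gamma_n(\lambda)$ be the shortest initial segment of the path of $\lambda$ with $n$ changes of type. It is constant on $\Delta_{\gamma_n}$. Hence, for fixed $n$, the simplices $\Delta_{\gamma_n}$ partition $\Delta$ up to a null set.

Objects attached to $\gamma_n$ are said to be *of level $n$*. We denote them by $B_n$, $W^n_\alpha$, $q^n_\alpha$, and we set $Q_n=\max_\alpha q^n_\alpha$. The tower words of level $0$ are the letters. By (a) and (b), itineraries and tower words of level at least $n$ are concatenations of tower words of level $n$.

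For $n\ge1$, the path $\gamma_n$ consists of $n$ Zorich steps and one more arrow. So $B_n$ differs from the cocycle by one elementary factor. The theorems of Birkhoff and Oseledets give, for almost all $\lambda$,
$$\log\|B_{n+1}B_n^{-1}\|=o(n),\tag{1}$$
$$\log\|B_nw\|=\theta_in+o(n)\quad\text{for } w\in E_{i-1}\setminus E_i,\ i=1,2,\tag{2}$$
$$\log\|B_nw\|\le\theta'n+o(n)\quad\text{for } w\in E_2.\tag{3}$$
We also have, for every $\alpha$,
$$\log q^n_\alpha=\theta_1n+o(n).\tag{4}$$
Indeed, (2) gives this for $Q_n=\|B_n\mathbf 1\|$, because $\mathbf 1\notin E_1$. By ergodicity, a fixed path with positive matrix occurs with positive frequency in Zorich time. It therefore occurs between the levels $n'$ and $n$ for some $n'=n-o(n)$. Then $Q_{n'}\le q^n_\alpha\le Q_n$, which proves (4).

## 2. Tilted Birkhoff sums

No ergodic theory is used in this section.

### 2.1 Parabolas

**Lemma.** *Let $f:\{0,\dots,H\}\to\mathbb R$ and $\eta>0$. For every real $\tau$ outside a finite union of intervals of total length at most $2\eta H$, there is $k\in\{0,\dots,H\}$ such that*
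$$f(i)-\tau i\ \le\ f(k)-\tau k-\eta(i-k)^2\qquad\text{for } 0\le i\le H.$$

*Proof.* The function $s\mapsto\max_i\,(f(i)+\eta i^2-si)$ is convex and piecewise affine. So $\mathbb R$ is a union of consecutive closed intervals $K_1,\dots,K_r$, listed from left to right, on which the maximum is attained at indices $k_1>\dots>k_r$ respectively. For $s\in K_p$ and $k=k_p$ we have
$$f(i)+\eta i^2-si\le f(k)+\eta k^2-sk\qquad\text{for all } i.$$
This is exactly the required inequality for $\tau=s-2\eta k$. The translated intervals $K_p-2\eta k_p$ cover $\mathbb R$ except for gaps of lengths $2\eta(k_p-k_{p+1})$. These lengths add up to at most $2\eta H$. $\square$

### 2.2 Slices of a simplex

**Lemma.** *Let $K$ be a simplex of dimension $m$, and let $\tau$ be an affine function whose range on $K$ has length $\sigma>0$. For every Borel set $N\subset\mathbb R$,*
$$\operatorname{vol}\big(K\cap\tau^{-1}(N)\big)\le\frac{m\,|N|}{\sigma}\operatorname{vol}K .$$

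*Proof.* Take affine coordinates in which $\tau$ is the first coordinate. Let $A(s)$ be the $(m-1)$-dimensional volume of the slice $K\cap\{\tau=s\}$. The closure of $K$ contains the two cones which join this slice to a vertex where $\tau$ is smallest and to a vertex where $\tau$ is largest. Their heights add up to $\sigma$, so $\sigma A(s)/m\le\operatorname{vol}K$. Integrate over $s\in N$. $\square$

### 2.3 Birkhoff sums along blocks

A *block of level $n$* is a tower word of level $n$ or a concatenation of two of them.

**Proposition.** *Fix $v\in\mathbb R^{\mathcal A}$ not proportional to $\mathbf 1$, and put $w=v-\langle\lambda,v\rangle\mathbf 1$. For almost all $\lambda$ and all sufficiently large $n$, every block of level $n$ has a position $k$ such that*
$$S_iw\le S_kw-\frac{\|B_nw\|}{n^2Q_n^2}\,(i-k)^2\tag{5}$$
*for all positions $i$ of the block.*

*Proof.* Put $\tau(\lambda)=\langle\lambda,v\rangle$. Fix $n\ge1$ and one of the simplices $K=\Delta_{\gamma_n}$. Let $\sigma>0$ be the length of $\tau(K)$. On $K$, the matrix $B_n$ and the blocks of level $n$ do not depend on $\lambda$. By 1.2(c), for $\lambda\in K$,
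$$(B_nw)_\alpha=q^n_\alpha\big(\tau(p_\alpha)-\tau(\lambda)\big),\qquad\text{hence}\qquad\|B_nw\|\le Q_n\sigma.\tag{6}$$

Along a block we have $S_iw=S_iv-\tau(\lambda)\,i$. Apply the Lemma in 2.1 to $f(i)=S_iv$, with
$$\eta=\frac{\sigma}{n^2Q_n}\ \ge\ \frac{\|B_nw\|}{n^2Q_n^2},$$
where the inequality comes from (6). There are at most $2d^2$ blocks, each of length at most $2Q_n$. So (5) holds for all of them unless $\tau(\lambda)$ lies in a set of length at most $8d^2\sigma/n^2$. By the Lemma in 2.2, the exceptional $\lambda$ occupy a proportion at most $8d^3/n^2$ of $K$.

Summing over the simplices $K$, we see that the conclusion fails at level $n$ on a proportion at most $8d^3/n^2$ of $\Delta$. The Borel–Cantelli lemma finishes the proof. $\square$

## 3. Wandering intervals

From now on, $\lambda$ satisfies the almost sure properties of Section 1 and the Proposition in 2.3 for the $2d$ vectors $v=\pm e_\beta$, where $(e_\beta)$ is the canonical basis. These conditions define a set of full measure which does not depend on $w$. We write $T$ for the standard i.e.m. with length vector $\lambda$.

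### 3.1 Statement of the result

**Theorem.** *For every $w\in E_1\setminus E_2$ there is an affine i.e.m. $T^*$, with combinatorial data $\pi$ and log-slope vector $w$, such that:*

*(i) $T^*$ has no connection and has the same path as $T$;*

*(ii) there is a continuous non-decreasing surjection $h$ with $h\circ T^*=T\circ h$ wherever both sides are defined;*

*(iii) $T^*$ has a wandering interval.*

This contains the theorem of the introduction and its precise form in [MMY, 3.2].

### 3.2 Reduction to an estimate on Birkhoff sums

**3.2.1** The theorem rests on the following estimate, which is proved in 3.3.

**Proposition.** *Let $w\in E_1\setminus E_2$ and $0<\rho<\theta_2/\theta_1$. There is a constant $C$ with the following property. Let $U$ be an itinerary or a tower word of any level. If the Birkhoff sums of $w$ along $U$ attain their maximum at a position $i$, then*
$$S_jw\le S_iw+C-|j-i|^{\rho}\qquad\text{for all positions } j .$$

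**3.2.2** An itinerary with a maximum is obtained by the penalization used in Ekeland's principle [Ek].

**Lemma.** *For every $w\in E_1$ there is an itinerary along which $S_jw\le0$ for all $j\in\mathbb Z$.*

*Proof.* Write $S_jw(x)$ for the sums along the orbit of $x$. Since $\langle\lambda,w\rangle=0$, the ergodic theorem gives a point $x$ whose orbit avoids the singularities and satisfies $S_kw(x)=o(|k|)$ as $k\to\pm\infty$. For $m\ge1$, the function $k\mapsto S_kw(x)-|k|/m$ attains its maximum at some $k_m$. The point $y_m=T^{k_m}(x)$ then satisfies
$$S_jw(y_m)\le|j|/m\qquad\text{for all } j\in\mathbb Z.$$
Pass to a monotone subsequence of $(y_m)$, with limit $x^*$. Use $T_+$ if the subsequence is non-increasing, and $T_-$ if it is strictly increasing. By one-sided continuity, for each $j$ we have $S_jw(x^*)=S_jw(y_m)$ for all large $m$ in the subsequence. Hence $S_jw(x^*)\le0$. $\square$

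**3.2.3 The blow-up.** Let $(x_j)_{j\in\mathbb Z}$ be the orbit of $T_+$ or $T_-$ given by the Lemma, and let $(\beta_j)$ be its itinerary. The points $x_j$ are dense, hence distinct. Put $\ell_j=\exp S_jw$. By the Proposition, applied with $i=0$,
$$L=\sum_{j\in\mathbb Z}\ell_j<\infty .$$
Let $J_j$ be the open interval of length $\ell_j$ with left endpoint $a_j=\sum_{i:\,x_i<x_j}\ell_i$. These intervals are disjoint, are ordered like the $x_j$, and have full measure in $(0,L)$.

Put $\lambda^*_\alpha=\sum_{j:\,\beta_j=\alpha}\ell_j>0$. Since $\ell_{j+1}=e^{w_{\beta_j}}\ell_j$, we have
$$\sum_\alpha\lambda^*_\alpha=L=\sum_\alpha e^{w_\alpha}\lambda_\alpha^*.$$
So there is an affine i.e.m. $T^*$ on $(0,L)$ with combinatorial data $\pi$, log-slope vector $w$, and intervals $I^{*t}_\alpha$ of lengths $\lambda^*_\alpha$.

Let $s_j$ be the sum of the $\ell_i$ over all $i$ with $\beta_i=\beta_j$ and $x_i<x_j$. Sorting the points $x_i$, and then the points $x_{i+1}$, according to the letter $\beta_i$ gives
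$$a_j=\sum_{\pi_t\alpha<\pi_t\beta_j}\lambda^*_\alpha+s_j,\qquad a_{j+1}=\sum_{\pi_b\alpha<\pi_b\beta_j}e^{w_\alpha}\lambda^*_\alpha+e^{w_{\beta_j}}s_j .$$
Thus $J_j\subset I^{*t}_{\beta_j}$ and $T^*(J_j)=J_{j+1}$. The interval $J_0$ is wandering, which proves (iii).

**3.2.4 The semi-conjugacy.** The map equal to $x_j$ on $J_j$ is non-decreasing, with dense domain and dense image. It therefore extends to a continuous non-decreasing surjection $h:[0,L]\to[0,1]$. Extend all branches continuously to closed intervals. The following property holds by density of the $J_j$ and the $x_j$:

(P) *For each $\alpha$, the map $h$ sends $\overline{I^{*t}_\alpha}$ onto $\overline{I^t_\alpha}$ and intertwines the branches of index $\alpha$ of $T^*$ and $T$.*

This gives (ii). It also shows that $h$ sends each singularity of $T^*$ to the corresponding singularity of $T$. A connection of $T^*$ would thus produce a connection of $T$, so there is none.

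Since $u^t_{d-1}\ne u^b_{d-1}$ and $h$ is monotone, the first steps of the algorithm for $T^*$ and $T$ have the same type. The two induced maps again satisfy (P). Indeed, their branches are restrictions of old branches or of compositions of two old branches. Their endpoints are old endpoints, or images or preimages of old endpoints under a branch. By induction the two paths coincide, which proves (i). $\square$

**Remark.** In [MMY] the orbit which is blown up is also shown to avoid the singularities. We do not reprove this, since the theorem does not require it: the construction above works for any orbit of $T_+$ or $T_-$ with $L<\infty$.

### 3.3 Proof of the Proposition in 3.2.1

All error terms below depend only on $\lambda$ and $w$.

**3.3.1 Splitting the vector.** The map $v\mapsto v-\langle\lambda,v\rangle\mathbf 1$ is a projection onto $E_1$. So it sends some $e_\beta$ outside $E_2$. As $E_2$ has codimension one in $E_1$, we can write
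$$w=c\,w^0+w',\qquad c>0,\quad w'\in E_2,$$
where $w^0\in E_1\setminus E_2$ is the image of $e_\beta$ or of $-e_\beta$. The estimate (5) applies to $w^0$.

**3.3.2 The component in $E_2$.** We use the standard argument of [Z2]. Let $D_n$ be the largest value of $|S_kw'|$ along tower words of level $n$. A prefix of a tower word of level $n+1$ consists of at most $\|B_{n+1}B_n^{-1}\|$ tower words of level $n$, followed by a prefix of one more. The sum of $w'$ over $W^n_\alpha$ is $(B_nw')_\alpha$. Hence
$$D_{n+1}\le D_n+\|B_{n+1}B_n^{-1}\|\,\|B_nw'\|.$$
By (1) and (3), and because $\theta'\ge0$,
$$D_n\le e^{\theta'n+o(n)}.\tag{7}$$
Along a block of level $n$, any two Birkhoff sums of $w'$ differ by at most $4D_n$.

**3.3.3 The choice of the level.** Let $U$, $i$, $j$ be as in the Proposition. Since $S_jw\le S_iw$, bounded values of $|j-i|$ are absorbed in the constant $C$. We may therefore assume that $|j-i|$ is large.

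Cut $U$ into tower words of level $n$, for $n=0,1,\dots$. Stop at the first $n$ for which the segment between $i$ and $j$ is covered by one of these words or by two consecutive ones. This happens at the latest at the level of $U$ if $U$ is a tower word. If $U$ is an itinerary, it happens because $\min_\alpha q^n_\alpha\to\infty$.

The segment is then contained in a block of level $n$. By minimality of $n$, it contains a whole tower word of level $n-1$. Hence
$$\min_\alpha q^{n-1}_\alpha\le|j-i|\le2Q_n.$$
So $n$ is large, and (4) gives
$$|j-i|=e^{\theta_1n+o(n)}.\tag{8}$$

**3.3.4 End of the proof.** Apply (5) to $w^0$ on this block, and let $k$ be the resulting position, viewed in $U$. One of the two positions $i,j$, call it $l$, satisfies $|l-k|\ge|j-i|/2$. Because $i$ is a maximum for $w$,
$$S_jw-S_iw\le S_lw-S_kw .$$
Indeed, for $l=j$ this says that $S_kw\le S_iw$. For $l=i$, the left side is $\le0$ and the right side is $\ge0$. Writing $w=cw^0+w'$ on the right, we obtain
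$$S_jw-S_iw\le-\,c\,\frac{\|B_nw^0\|}{4n^2Q_n^2}\,|j-i|^2+4D_n .$$
By (2), (4) and (8), the first term on the right is $-e^{\theta_2n+o(n)}$. By (7), the second term is negligible in comparison, since $\theta'<\theta_2$. Using (8) once more, we conclude that
$$S_jw-S_iw\le-|j-i|^{\theta_2/\theta_1+o(1)}\le-|j-i|^\rho$$
for large $|j-i|$. This proves the Proposition, and with it the Theorem. $\square$

### 3.4 The measure of the wandering intervals

The case of tower words in 3.2.1 was not needed for the Theorem. It yields the following complement, first proved in [MMY, 3.7.6].

**Corollary.** *Let $w\in E_1\setminus E_2$. For every affine i.e.m. $T^*$ with log-slope vector $w$ and the same path as $T$, the union of the wandering intervals has full Lebesgue measure.*

*Proof.* Normalize the domain to have length $1$, and fix $0<\rho<\theta_2/\theta_1$. For $0\le j\le q^n_\alpha$, the $j$-th image of the base of the tower $\alpha$ of level $n$ is an interval of length at most $1$. This length is proportional to $\exp S_jw$, where the sums are taken along $W^n_\alpha$. If $i$ is a position of maximum, the Proposition in 3.2.1 bounds the length by $\exp(C-|j-i|^\rho)$. At every level, the floors shorter than $\delta$ therefore have total length at most
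$$\varepsilon(\delta)=d\sum_{j\in\mathbb Z}\min\big(\delta,\ e^{C-|j|^\rho}\big),$$
and $\varepsilon(\delta)\to0$ as $\delta\to0$.

The union of the floors of length at least $\delta$ decreases with the level. So, outside a set of measure at most $\varepsilon(\delta)$, every point lies in an interval $J$ of length at least $\delta$ which is contained in a floor of each level.

An orbit needs at least $\min_\alpha q_\alpha^n$ iterates to come back to a floor of level $n$. Hence no orbit visits $J$ twice. In particular, the backward orbits of the singularities of $T^*$ and the forward orbits of the singularities of its inverse meet $J$ in at most $2d-2$ points altogether. Removing these points from the interior of $J$ leaves finitely many wandering intervals. It remains to let $\delta$ tend to $0$. $\square$
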